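\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\ab{{\mathrm{ab}}}
\def\Hom{{\mathrm{Hom}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Finite Groups with Four Generators and Five Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group whose abelianization needs four generators. By the theorem of Golod and Shafarevich, every presentation of $G$ has at least five relations. We show that this bound is attained by presentations of abstract groups, and not merely of pro-$p$ groups. We give an explicit infinite family of finite $2$-groups of generator rank four, each defined by four generators and five relations. We also show that a finite abelian group is the abelianization of a finite group presented with one more relation than generators if and only if its rank is at most four. An appendix contains short finiteness proofs for the two classical families of three-generator groups that we use.
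\end{abstract}

\maketitle

\section{Introduction}

In the 1960s, Golod and Shafarevich \cite{GS} discovered that a finite $p$-group with many generators must have very many relations. In the form due to Gasch\"utz and Vinberg, their theorem says that a non-trivial finite $p$-group which needs $d$ generators needs more than $d^2/4$ relations. There are two ways to ask whether this bound is attained, since one can use presentations of pro-$p$ groups or of abstract groups. The second question asks for more, because relations which define a finite pro-$p$ group may well define an infinite abstract group. For $d\leq 3$ the bound allows as many generators as relations, and abstract presentations of this kind are classical. The first examples with $d=3$ were found by Mennicke \cite{Mennicke}, and others by Wamsley \cite{Wamsley}; see the survey \cite{JR}. The next case is $d=4$, where at least five relations are needed.

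Kostrikin \cite{Kostrikin} constructed finite $p$-groups with about $d^2/3$ relations, and Wisliceny \cite{Wisliceny} reduced the number of pro-$p$ relations to about $d^2/4+d/2$; see also \cite{NSW}. Abstract presentations for small $d$ were studied by Havas and Newman \cite{HN}, who found finite $2$-groups with four generators and six relations. To our knowledge, it has remained open whether five relations can suffice. For $p=2$ the pro-$p$ form of the question also arises in the study of class field towers; see \cite{BN} and Remark~\ref{rem-towers}.

In this work, we show that five relations do suffice. For instance,
\[
\langle\, a,b,c,d \mid a^b=a^{-1},\ b^c=b^{-1},\ c^d=c^{-1},\ d^a=d^{-1},\
a^3c^3a^{-1}c^{-1}=b^3d^3b^{-1}d^{-1}\,\rangle
\]
is a finite $2$-group with abelianization $(\Z/2)^4$. We prove a) that there are infinitely many such $2$-groups (Theorem~\ref{thm-2groups}), and b) that every finite abelian group of rank at most four is the abelianization of a finite group with four generators and five relations (Theorem~\ref{thm-general}). No machine computation is involved.

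Both constructions follow the same plan. The relations produce two normal subgroups which commute with each other, and the fifth relation equates an element of one with an element of the other. That relation is then available in each of the two quotients, and it makes both of them finite. The device of sharing a relation between two commuting factors goes back to \cite{Kostrikin}. What we add is a way to obtain the commutation from relations which also bound the abelianization, so that no power relations have to be paid for.

Section~2 recalls the lower bound and gives a finiteness criterion for groups with two commuting normal subgroups. The $2$-groups are constructed in Section~3, and the groups with prescribed abelianization in Section~4. In Section~5 we draw some consequences and say what is left open. The Appendix proves the finiteness of the groups of Mennicke and Wamsley in the form needed in Section~4.

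\section{Groups with one extra relation}

\subsection{Preliminaries}
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Presentations are presentations of abstract groups unless we say otherwise. The minimal number of generators of $G$ is called its rank and is denoted $d(G)$. For a finite $p$-group $P$, we let $r(P)=\dim_{\F_p}H^2(P,\F_p)$, the minimal number of relations of $P$ as a pro-$p$ group.

\begin{definition}
A group is {\em almost balanced} if, for some $n$, it has a presentation with $n$ generators and at most $n+1$ relations.
\end{definition}

The Golod--Shafarevich theorem, as sharpened by Gasch\"utz and Vinberg (see \cite{Roquette}, \cite{Vinberg}), states that
\[ r(P)>d(P)^2/4 \]
for every non-trivial finite $p$-group $P$. It has the following well-known consequence.

\begin{lemma}\label{lem-lower}
Let $G$ be a finite group with a presentation on $n$ generators and $m$ relations, and suppose that $d=d(G^{\ab})\geq 1$. Then $m-n>d^2/4-d$. In particular, if $d=4$ then $m\geq n+1\geq 5$, and if $d\geq 5$ then $G$ is not almost balanced.
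\end{lemma}

\begin{proof}
Choose $p$ so that the largest $p$-quotient $P$ of $G$ has rank $d$. Read as a pro-$p$ presentation, the given presentation defines $P$. Hence $m-n\geq r(P)-d(P)>d^2/4-d$.
\end{proof}

We will often use the following observation: if $g^h=g^k$ with $k\geq 2$ and $h$ has finite order $j$, then $g^{k^j-1}=1$, so $g$ has finite order too.

\subsection{Commuting normal subgroups}
We say that two subgroups {\em commute} if each centralizes the other.

\begin{lemma}\label{lem-criterion}
Let $G$ be a finitely generated group, and let $X$ and $Y$ be commuting normal subgroups of finite index.
\begin{itemize}
\item[(i)] The subgroup $Z=X\cap Y$ has finite index in $G$ and is central in $XY$.
\item[(ii)] If $XY$ is generated by elements of finite order, then $G$ is finite.
\item[(iii)] Suppose that $G/X$ and $G/Y$ are $2$-groups, that $G/XY$ is elementary abelian, and that $G$ is not a finite $2$-group. Then there exist an odd prime $\ell$, a character $\chi\colon G\to\{\pm1\}$, and a homomorphism $f\colon XY\to\F_\ell$ which is non-zero on both $X$ and $Y$, such that
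\begin{equation}\label{eq-equivariant}
f(w^g)=\chi(g)f(w)\qquad (w\in XY,\ g\in G).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear, and it shows that $Z$ is a finitely generated abelian group. Let $k=[XY:Z]$. Since $Z$ is central in $XY$, the transfer homomorphism $XY\to Z$ is the map $w\mapsto w^k$.

In case (ii), the image of the transfer lies in the torsion subgroup of $Z$. This image contains $Z^k$. So $Z$ is a torsion group, and therefore $Z$ and $G$ are finite.

In case (iii), $G/Z$ embeds in $G/X\times G/Y$ and so is a finite $2$-group. Thus $k$ is a power of $2$, and $Z$ is not a finite $2$-group. It follows that $\Hom(Z,\F_\ell)\neq 0$ for some odd prime $\ell$. The group $G$ acts on this vector space through the elementary abelian $2$-group $G/XY$, so there is a common eigenvector $f_0$, on which $G$ acts by a character $\chi$ with values $\pm 1$. Put $f(w)=f_0(w^k)$. This is a homomorphism satisfying \eqref{eq-equivariant}, and its restriction to $Z=X\cap Y$ is $kf_0\neq 0$.
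\end{proof}

\section{A family of finite $2$-groups}

Throughout this section, $n\geq 2$ is a power of $2$. Let $F$ be the free group on $x,y$, and put
\[ u(x,y)=x^{1+n}y^{1+n}x^{1-n}y^{1-n}\in F. \]

\begin{definition}
Let $G_n$ be the group with generators $a_1,a_2,a_3,a_4$ and the five relations
\[
a_1^{a_2}=a_1^{-1},\quad a_2^{a_3}=a_2^{-1},\quad a_3^{a_4}=a_3^{-1},\quad a_4^{a_1}=a_4^{-1},\quad u(a_1,a_3)=u(a_2,a_4).
\]
\end{definition}

The first four relations are those of Higman's group \cite{Higman}, with the exponent $2$ replaced by $-1$. They are permuted by the {\em shift} $a_i\mapsto a_{i+1}$, where indices are read modulo $4$. The group displayed in the Introduction is $G_2$.

\subsection{Inverting the generators}
We first show that $u$, together with its images under the automorphisms of $F$ which invert generators, defines a finite $2$-group.

\begin{lemma}\label{lem-signs}
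Let $H$ be a group generated by elements $x,y$ which satisfy $u(x^\epsilon,y^\delta)=1$ for all $\epsilon,\delta\in\{\pm1\}$. Then $H$ is finite, of order dividing $16n^2$.
\end{lemma}

\begin{proof}
Put $\lambda=1+n$ and $\mu=1-n$, so that $\lambda+\mu=2$. The relations $u(x,y)=u(x^{-1},y)=1$ give
\[ x^{-\lambda}=y^\lambda x^\mu y^\mu,\qquad x^{\lambda}=y^\lambda x^{-\mu}y^\mu. \]
Multiplying these, we find $x^\mu y^2x^{-\mu}=y^{-2}$. The same two relations can be written $x^{\mp\mu}=y^\mu x^{\pm\lambda}y^\lambda$, and multiplying now gives $x^\lambda y^2x^{-\lambda}=y^{-2}$. So $x^2=x^\lambda x^\mu$ centralizes $y^2$. As $\lambda$ is odd, $x$ inverts $y^2$.

In the same way, the relations $u(x,y^{\pm1})=1$, written as $y^{\mp\lambda}=x^\mu y^{\pm\mu}x^\lambda$ and as $y^{\mp\mu}=x^\lambda y^{\pm\lambda}x^\mu$, show that $y$ inverts $x^2$. (Thus $H$ is a quotient of the Hantzsche--Wendt group.) It follows that $N=\langle x^2,y^2\rangle$ is abelian and normal.

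We can now move even powers of $x$ and $y$ to the left of any word. Since $n$ is even, this gives
\[ u(x^\epsilon,y^\delta)=x^{2n\epsilon}y^{-2n\delta}(x^\epsilon y^\delta)^2. \]
It also gives
\[ (x^{-1}y)^2=x^{-2}\cdot xy\cdot x^{-2}\cdot xy=(xy)^2,\qquad
(xy^{-1})^2=x\cdot y^{-2}\cdot yx\cdot y^{-2}\cdot y=(xy)^2. \]
Therefore
\[ (xy)^{-2}=x^{2n}y^{-2n}=x^{-2n}y^{-2n}=x^{2n}y^{2n}. \]
So $x^{4n}=y^{4n}=1$, and the order of $N$ divides $4n^2$. Since $x^2$, $y^2$ and $(xy)^2$ all lie in $N$, the order of $H/N$ divides $4$.
\end{proof}

\subsection{The subgroups $X$ and $Y$}
Let $E\subseteq F$ consist of the words in which both $x$ and $y$ have even exponent sum. This is the normal closure of $x^2$, $y^2$ and $[x,y]$, and it contains $u$. We define subgroups of $G_n$ by
\[ X=\{w(a_1,a_3)\mid w\in E\},\qquad Y=\{w(a_2,a_4)\mid w\in E\}. \]
The proofs of the next two lemmas use only the first four relations of $G_n$, so we may apply the shift to any step in them.

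\begin{lemma}\label{lem-XY}
For all $w\in E$, we have
\begin{equation}\label{eq-action}
\begin{aligned}
w(a_1,a_3)^{a_2}&=w(a_1^{-1},a_3), &\qquad w(a_1,a_3)^{a_4}&=w(a_1,a_3^{-1}),\\
w(a_2,a_4)^{a_3}&=w(a_2^{-1},a_4), &\qquad w(a_2,a_4)^{a_1}&=w(a_2,a_4^{-1}).
\end{aligned}
\end{equation}
The subgroups $X$ and $Y$ are normal and commute, and $G_n/XY$ is an elementary abelian $2$-group.
\end{lemma}

\begin{proof}
For $\epsilon,\delta\in\{\pm1\}$, the relations give
\[ a_i^\epsilon a_{i-1}^\delta=a_{i-1}^{-\delta}a_i^\epsilon,\qquad
a_i^\epsilon a_{i+1}^\delta=a_{i+1}^\delta a_i^{-\epsilon}. \]
Use these rules to move $a_i^{-1}$ from left to right through a word in $a_{i-1}$ and $a_{i+1}$. Each letter $a_{i-1}^{\pm1}$ is inverted. Each letter $a_{i+1}^{\pm1}$ is unchanged, but inverts the moving letter. For a word coming from $E$ there is an even number of letters of the second kind, so the moving letter emerges as $a_i^{-1}$. This proves \eqref{eq-action}.

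The subgroup $E$ is normal in $F$ and is preserved when either generator is inverted. So \eqref{eq-action} shows that $X$ and $Y$ are normal. It also shows that $a_2$ and $a_4$ act on $X$ as commuting automorphisms of order at most $2$, and hence that $Y$ acts trivially on $X$. Finally, $XY$ contains every $a_i^2$, the commutators $[a_1,a_3]$ and $[a_2,a_4]$, and the commutators $[a_i,a_{i+1}]=a_i^{-2}$.
\end{proof}

\begin{lemma}\label{lem-characters}
Let $\ell$ be an odd prime, let $\chi\colon G_n\to\{\pm1\}$ be a character, and let $f\colon XY\to\F_\ell$ be a homomorphism satisfying \eqref{eq-equivariant}. Then $f$ vanishes on $X$ or on $Y$.
\end{lemma}

\begin{proof}
Let $T=\{i\mid\chi(a_i)=-1\}$, and suppose that $f$ is non-zero on $X$. Since $X$ is generated by conjugates of $a_1^2$, $a_3^2$ and $[a_1,a_3]$, there are three cases.
\begin{itemize}
\item $f(a_1^2)\neq0$. By \eqref{eq-action}, the element $a_1^2$ is centralized by $a_1$ and $a_4$ and inverted by $a_2$. So $T=\{2\}$ or $\{2,3\}$.
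\item $f(a_3^2)\neq0$. The element $a_3^2$ is centralized by $a_3$ and $a_2$ and inverted by $a_4$. So $T=\{4\}$ or $\{1,4\}$.
\item $f(a_1^2)=f(a_3^2)=0$ and $f([a_1,a_3])\neq0$. Then $f$ vanishes on the normal closure of $a_1^2$ and $a_3^2$. Modulo this normal closure, $[a_1,a_3]$ is inverted by $a_1$ and $a_3$, and by \eqref{eq-action} it is centralized by $a_2$ and $a_4$. So $T=\{1,3\}$.
\end{itemize}
Thus $T$ is one of
\[ \{2\},\quad\{4\},\quad\{2,3\},\quad\{1,4\},\quad\{1,3\}. \]
Applying the shift, we see that if $f$ is non-zero on $Y$, then $T$ is one of
\[ \{3\},\quad\{1\},\quad\{3,4\},\quad\{1,2\},\quad\{2,4\}. \]
No set appears in both lists.
\end{proof}

\subsection{Finiteness of $G_n$}

\begin{theorem}\label{thm-2groups}
For every power $n\geq2$ of $2$, the group $G_n$ is a finite $2$-group with $G_n^{\ab}\cong(\Z/2)^4$, and it has a dihedral quotient of order $4n$. Hence there are infinitely many finite $2$-groups of rank four which have a presentation with four generators and five relations.
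\end{theorem}

\begin{proof}
By the fifth relation, $u(a_1,a_3)$ lies in the normal subgroup $Y$. Conjugating by $a_2$ and $a_4$ and using \eqref{eq-action}, we see that all four elements $u(a_1^{\pm1},a_3^{\pm1})$ lie in $Y$. By Lemma~\ref{lem-signs}, the image of $\langle a_1,a_3\rangle$ in $G_n/Y$ is a finite $2$-group. This image contains $XY/Y$, and $G_n/XY$ is a finite $2$-group by Lemma~\ref{lem-XY}. So $G_n/Y$ is a finite $2$-group. The same argument, starting from $u(a_2,a_4)\in X$, shows that $G_n/X$ is a finite $2$-group.

If $G_n$ were not a finite $2$-group, then Lemma~\ref{lem-criterion}(iii) would provide a homomorphism $f$ contradicting Lemma~\ref{lem-characters}. So $G_n$ is a finite $2$-group. In the abelianization, the first four relations say that $a_i^2=1$ for all $i$, and the fifth follows from these. Thus $G_n^{\ab}\cong(\Z/2)^4$.

Finally, consider the dihedral group $\langle\rho,\sigma\mid\rho^{2n}=\sigma^2=1,\ \rho^\sigma=\rho^{-1}\rangle$. The assignment $(a_1,a_2,a_3,a_4)\mapsto(\rho,\sigma,\sigma,1)$ respects the first four relations. It respects the fifth because $u(\rho,\sigma)=\rho^{2n}=1$ and $u(\sigma,1)=\sigma^2=1$.
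\end{proof}

\section{Prescribing the abelianization}

A generator which is conjugate to its inverse has order at most $2$ in the abelianization. To obtain other abelianizations, we must let the generators raise one another to higher powers. These operations are not visibly invertible, and so the normality of our two subgroups will now depend on the fifth relation.

\begin{definition}
Let $a,b,c\geq2$ and $m\geq1$ be integers, and put $N=c^b$. We let $G(a,b,c,m)$ be the group with generators $x,y,s,t$ and the five relations
\[ x^t=x^a,\qquad y^t=y^b,\qquad s^y=s^c,\qquad [x,s]=1,\qquad t^m=[x,y^{-1}]\,[s^N,t^{-1}]. \]
\end{definition}

We write $G=G(a,b,c,m)$ for the rest of this section. For $i,j\geq0$, put
\[ x_i=y^ixy^{-i},\qquad s_j=t^jst^{-j}, \]
and define
\[ X=\langle x_i\mid i\geq0\rangle,\qquad S=\langle s_j\mid j\geq0\rangle. \]
The first three relations give
\begin{equation}\label{eq-conj}
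yx_iy^{-1}=x_{i+1},\qquad x_i^t=x_{bi}^{\,a},\qquad ts_jt^{-1}=s_{j+1},\qquad s_j^y=s_j^{\,c^{b^j}}.
\end{equation}
For the last of these, note that $t^{-j}y=y^{b^j}t^{-j}$. Hence
\begin{equation}\label{eq-inclusions}
yXy^{-1}\subseteq X,\qquad t^{-1}Xt\subseteq X,\qquad tSt^{-1}\subseteq S,\qquad y^{-1}Sy\subseteq S.
\end{equation}
In this notation, the fifth relation reads
\begin{equation}\label{eq-fifth}
t^m=(x_0^{-1}x_1)(s_0^{-N}s_1^N).
\end{equation}

\begin{lemma}\label{lem-XS}
The subgroups $X$ and $S$ commute and are normal in $G$.
\end{lemma}

\begin{proof}
For $i\geq0$, the element $x$ commutes with $s^{c^i}=y^{-i}sy^i$, so $x_i$ commutes with $s$. Thus $s$ centralizes $X$. By \eqref{eq-inclusions}, $s$ then centralizes $t^{-j}Xt^j$ for all $j\geq0$, which says that $s_j$ centralizes $X$. So $X$ and $S$ commute. In particular, $XS$ is a subgroup which normalizes both $X$ and $S$.

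If $K$ is a subgroup with $K^g\subseteq K$, and some positive power $g^k$ normalizes $K$, then $g$ normalizes $K$, because $K\supseteq K^g\supseteq\dots\supseteq K^{g^k}=K$. Now $x$ and $s$ lie in $XS$. So, in view of \eqref{eq-inclusions}, it is enough to show that $XS$ contains positive powers of $t$ and $y$.

We have $t^m\in XS$ by \eqref{eq-fifth}. By \eqref{eq-conj} and the choice $N=c^b$, we have
\[ s_0^{-N}s_1^N=\big(s_0^{-N/c}s_1\big)^y. \]
Conjugating \eqref{eq-fifth} therefore gives
\[ yt^my^{-1}=(x_1^{-1}x_2)(s_0^{-N/c}s_1)\in XS. \]
Hence $y^{b^m-1}=t^{-m}\cdot yt^my^{-1}\in XS$, and $b^m-1\geq 1$.
\end{proof}

The quotients by $X$ and by $S$ are governed by the three-generator groups of Mennicke \cite{Mennicke} and Wamsley \cite{Wamsley} respectively; the latter build on work of Macdonald \cite{Macdonald}. We need the following form of their results, which is proved in the Appendix.

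\begin{lemma}\label{lem-classical}
Let $a,b,c,e\geq2$ and $m\geq1$. The following groups are finite:
\begin{itemize}
\item[(i)] $M=\langle s,y,t\mid s^y=s^c,\ y^t=y^b,\ t^s=t^e\rangle$;
\item[(ii)] $W=\langle x,y,t\mid x^t=x^a,\ y^t=y^b,\ t^m=[x,y]\rangle$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm-general}
The group $G=G(a,b,c,m)$ is finite, and
\[ G^{\ab}\cong\Z/(a-1)\times\Z/(b-1)\times\Z/(c-1)\times\Z/m. \]
Hence every finite abelian group of rank at most four is the abelianization of a finite group which has a presentation with four generators and five relations.
\end{theorem}

\begin{proof}
The abelianization can be read off from the presentation, so only finiteness needs proof.

The group $G/S$ is generated by the images of $x$, $y^{-1}$ and $t$, and these satisfy the relations of $W$. So $G/S$ is finite. The element $s'=s^N$ is the conjugate of $s$ by $y^b$, so $G/X$ is generated by the images of $s'$, $y$ and $t$. We have $(s')^y=(s')^c$, and modulo $X$ the fifth relation becomes $t^{s'}=t^{m+1}$. Thus $G/X$ is a quotient of $M$ with $e=m+1$, and is finite.

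By Lemma~\ref{lem-XS} and Lemma~\ref{lem-criterion}(i), there is an integer $k\geq1$ such that $x^k$ and $s^k$ are central in $XS$, and such that $t^k$ and $y^k$ lie in $XS$. Then
\[ x^k=(x^k)^{t^k}=x^{ka^k},\qquad s^k=(s^k)^{y^k}=s^{kc^k}, \]
so $x$ and $s$ have finite order. Since $XS$ is generated by conjugates of $x$ and $s$, Lemma~\ref{lem-criterion}(ii) shows that $G$ is finite.
\end{proof}

\begin{example}
For any prime $p$, the finite group $G(p+1,p+1,p+1,p)$ has abelianization $(\Z/p)^4$. By Lemma~\ref{lem-lower}, it has no presentation with fewer than five relations. For odd $p$ it is not itself a $p$-group, since the image of $y$ in $G/XS=\langle y,t\mid y^t=y^{p+1},\ t^p=1\rangle$ has order $(p+1)^p-1$, which exceeds $p^2$ and is not divisible by $p^3$.
\end{example}

\section{Consequences}

Combining Lemma~\ref{lem-lower} with Theorem~\ref{thm-general}, we can describe completely the abelianizations of finite almost balanced groups.

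\begin{corollary}
For a finite abelian group $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is the abelianization of a finite almost balanced group;
\item[(ii)] $A$ is the abelianization of a finite group which has a presentation with four generators and five relations;
\item[(iii)] $d(A)\leq4$.
\end{itemize}
\end{corollary}

We also obtain the corresponding statement for pro-$p$ presentations, uniformly in $p$. For odd $p$, compare \cite{Wisliceny}.

\begin{corollary}
Let $p$ be any prime and let $A$ be a finite abelian $p$-group of rank four. There is a finite $p$-group $P$ with $P^{\ab}\cong A$ and $(d(P),r(P))=(4,5)$.
\end{corollary}

\begin{proof}
Let $P$ be the largest $p$-quotient of a group $G(a,b,c,m)$ with abelianization $A$. Then $P^{\ab}\cong A$ and $d(P)=4$. Since $G(a,b,c,m)$ is finite, $P$ is its pro-$p$ completion, so $r(P)\leq5$. The Golod--Shafarevich theorem gives $r(P)>4$.
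\end{proof}

\begin{remark}\label{rem-towers}
If the $2$-class tower of an imaginary quadratic field is finite, then its Galois group $P$ satisfies $r(P)\leq d(P)+1$ by a theorem of Shafarevich (see \cite{Roquette}). This forces the tower to be infinite when the class group has $2$-rank at least five, and Martinet \cite{Martinet} asked about $2$-rank four. Theorem~\ref{thm-2groups} shows that in rank four this inequality alone does not force a pro-$2$ group to be infinite. We make no claim that the groups $G_n$ occur as such Galois groups.
\end{remark}

\begin{remark}
Our methods leave three related questions open. We have not found an abstract presentation with five relations for a group of rank four whose order is a power of an odd prime. We have not attained the Golod--Shafarevich bound by abstract presentations in any rank $d\geq5$. Nor do we decide the older question of whether a finite group of rank four, necessarily with abelianization of smaller rank, can have as many generators as relations; see \cite{JR} and \cite{CW}.
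\end{remark}

\section*{Appendix: The groups of Mennicke and Wamsley}

The finiteness of these groups is classical, but the conventions and ranges of parameters vary in the literature. We therefore prove Lemma~\ref{lem-classical} exactly as stated. In both parts, we first show that the generators have finite order, and then write the group as a product of two finite subgroups.

\begin{proof}[Proof of Lemma~\ref{lem-classical}(i)]
From $s^y=s^c$ we get $(y^k)^s=y^ks^{1-c^k}$ for $k\geq1$. Conjugating the relation $y^t=y^b$ by $s$ therefore gives
\[ (ys^{1-c})^{t^e}=y^bs^{1-c^b}. \]
Since $s^{1-c}t^e=t^{e^c}s^{1-c}$, the left side equals $y^{b^e}t^{e^c-e}s^{1-c}$. So
\[ y^Bt^Ds^C=1,\qquad\text{where } B=b^e-b,\quad D=e^c-e,\quad C=c^b-c \]
are positive. Conjugating $t$ by $s^C=t^{-D}y^{-B}$, we find
\[ t^{e^C}=y^Bty^{-B}=ty^{(b-1)B}. \]
Thus $y^{(b-1)B}$ is a power of $t$. It commutes with $t$, so $y^{(b-1)^2B}=1$. Hence $y$ has finite order. The relations then show in turn that $s$ and $t$ have finite order.

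The subgroup $L=\langle y,t\rangle$ is now finite, because $t$ normalizes $\langle y\rangle$. The finite set $L\langle s\rangle$ contains $1$ and is closed under right multiplication by $s$. It is also closed under right multiplication by $y$ and by $t$, since $s^ky=ys^{ck}$ and $s^kt\in\langle t\rangle s^k$. As the generators have finite order, this set is all of $M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-classical}(ii)]
Put $z=t^m$, $\alpha=a^m$ and $\beta=b^m$. Then
\[ x^z=x^\alpha,\qquad y^z=y^\beta,\qquad x^y=xz,\qquad z^y=zy^{1-\beta}. \]
For $n\geq1$, it follows that
\begin{equation}\label{eq-collect}
(x^n)^y=(xz)^n=z^nx^{\phi(n)},\qquad\text{where } \phi(n)=\alpha+\alpha^2+\dots+\alpha^n\geq n\alpha.
\end{equation}
We claim that for $j\geq0$ there are integers $l_j$ with
\[ (x^a)^{y^j}=z^{k_j}y^{l_j}x^{n_j}, \]
where $k_0=0$, $n_0=a$, $k_{j+1}=k_j+n_j$ and $n_{j+1}=\phi(n_j)$. Indeed, conjugating the right side by $y$ gives $(zy^{1-\beta})^{k_j}y^{l_j}z^{n_j}x^{\phi(n_j)}$, and each letter $z$ can be moved to the left by the rule $y^iz=zy^{i\beta}$.

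Take $j=b\geq2$ and drop the subscripts, so that $k\geq2$ and $n\geq a\alpha^2>a\alpha$. Conjugating $x^y=xz$ by $t$ gives a second expression for the same element, namely $(x^a)^{y^b}=x^az=zx^{a\alpha}$. Comparing the two, we obtain
\begin{equation}\label{eq-key}
z^{k-1}y^l=x^{-h},\qquad\text{where } h=n-a\alpha>0.
\end{equation}
Conjugating \eqref{eq-key} by $t$ gives $z^{k-1}y^{bl}=x^{-ah}$, and hence $y^{(b-1)l}=x^{-(a-1)h}$. This element commutes with $x$ and $y$, and so with $z=[x,y]$. Thus $x^{(a-1)h(\alpha-1)}=1$, and $x$ has finite order.

By \eqref{eq-key}, the element $z^{k-1}y^l$ has finite order. It conjugates $y$ to $y^{\beta^{k-1}}$, so $y$ has finite order. Hence $\langle y\rangle$ is a finite normal subgroup of $L=\langle y,t\rangle$. In the cyclic group $L/\langle y\rangle$, the element $t^{m(k-1)}$ has the same image as $z^{k-1}y^l$, and this image has finite order. So $L$ is finite.

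The finite set $L\langle x\rangle$ contains $1$ and is closed under right multiplication by $x$. It is also closed under right multiplication by $t$ and by $y$, since for $n\geq1$ we have $x^nt=tx^{an}$ and, by \eqref{eq-collect}, $x^ny=yz^nx^{\phi(n)}$. As the generators have finite order, this set is all of $W$.
\end{proof}

\end{document}
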